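\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ex}{\mathbf{Exact}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

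\title{Exact approximation order on nondegenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the set $\mathbf{Exact}(\psi)$ of points that are simultaneously $\psi$-approximable and not $c\psi$-approximable for any $c<1$, restricted to a smooth nondegenerate manifold $\mathcal M\subset\mathbb R^n$. For every non-increasing $\psi(q)=o(q^{-1/n})$ whose lower order $\tau$ is close to $1/n$ we prove
\[
\dim_{\mathrm H}\bigl(\mathbf{Exact}(\psi)\cap\mathcal M\bigr)=\frac{n+1}{\tau+1}-\operatorname{codim}\mathcal M .
\]
For all $\tau>1/n$, under a mild regularity condition on $\psi$, we show that Hausdorff content bounds for the $\psi$-approximable points of $\mathcal M$ give the same dimension bounds for the exactly approximable points. This determines the dimension on planar curves for $\tau<1$, and on the parabola and the twisted cubic for all $\tau$. The proofs combine quantitative non-divergence with a counting inequality for integer points near two tangent lines.
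\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1931 Jarn\'ik \cite{Jar} constructed, for any non-increasing function $\psi(q)=o(1/q)$, real numbers that can be approximated by rationals to order $\psi$ and to no better order. To describe this in any dimension, let $\psi:\N\to(0,\infty)$ be non-increasing, let $\|\cdot\|$ be the sup norm, and put
\begin{align*}
\W(\psi)&:=\{y\in\R^n:\|qy-\bp\|<\psi(q)\text{ for infinitely many }(q,\bp)\in\N\times\Z^n\},\\
\Ex(\psi)&:=\W(\psi)\setminus\bigcup_{0<c<1}\W(c\psi),\qquad
\tau:=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\end{align*}
The problem of finding the Hausdorff dimension of $\Ex(\psi)$ goes back to Beresnevich, Dickinson and Velani \cite{BDV01}. For $n=1$ it was solved by Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BM}. In higher dimensions Koivusalo, Levesley, Ward and Zhang \cite{KLWZ} treated the larger set $\Bad(\psi):=\W(\psi)\setminus\bigcap_{c>0}\W(c\psi)$, and Bandi and de Saxc\'e \cite{BdS} proved that $\dimH\Ex(\psi)=\frac{n+1}{\tau+1}$ whenever $\psi(q)=o(q^{-1/n})$. Weighted and matrix versions have since appeared in \cite{BF,HLW}.

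We study the same problem on a $C^\infty$ submanifold $\M\subset\R^n$ of dimension $d\geq1$ and codimension $m\geq1$. Recall that $\M$ is \emph{$l$-nondegenerate} at a point if the partial derivatives of orders $1,\dots,l$ of a local parametrisation span $\R^n$ there. We call $\M$ \emph{nondegenerate} if every point has this property for some $l$. On such manifolds the expected dimension of $\W(\psi)\cap\M$ is
\[
s(\tau):=\frac{n+1}{\tau+1}-m .
\]
This is the true value for planar curves when $\frac12\leq\tau<1$ \cite{BDV07} and, by Beresnevich and Yang \cite{BY}, in general when $\tau$ is close to $1/n$. For power functions it is known to be a lower bound on analytic manifolds when $\tau<1/m$ \cite{Ber12}, and on curves when $\tau<3/(2n-1)$ \cite{Ber12,BVVZ}.

Much less is known about $\Ex(\psi)\cap\M$. Zero-infinity laws separate functions that differ by a logarithmic factor, as was done for rational quadrics in \cite{BDV07}, but they cannot separate $\psi$ from $c\psi$. Schleischitz \cite{Sch} extended Jarn\'ik's construction to the Veronese curve $\cV_n=\{(x,\dots,x^n):x\in\R\}$ for rapidly decaying $\psi$, where the approximating rationals lie on the curve. For a general nondegenerate curve and $\tau>1/n$ we know of no earlier proof that even $\Bad(q\mapsto q^{-\tau})$ meets the curve. Our first theorem extends the result of Bandi and de Saxc\'e to manifolds.

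\begin{theorem}\label{thm:A}
For all $n\geq2$ and $l\in\N$ there is $\tau_0>1/n$ with the following property. Let $\M\subset\R^n$ be $l$-nondegenerate at every point, and let $\psi$ be any non-increasing function with $\psi(q)=o(q^{-1/n})$ and $\tau<\tau_0$. Then
\[
\dimH\bigl(\Ex(\psi)\cap\M\bigr)=\dimH\bigl(\W(\psi)\cap\M\bigr)=\frac{n+1}{\tau+1}-m .
\]
\end{theorem}

For large $\tau$ the size of $\W(\psi)\cap\M$ depends on the arithmetic of $\M$ and is usually unknown. Our second theorem is therefore a transference statement, with no upper limit on $\tau$. Call $\psi$ \emph{regular} if $q^c\psi(q)$ is non-increasing for some $c>0$. Write $\M$ locally as $f(\Omega)$, where $\Omega\subset\R^d$ is an open ball and $f(x)=(x,g(x))$, and let
\[
U_Q:=\{x\in\Omega:\|qf(x)-\bp\|<\psi(q)\text{ for some }q\geq Q,\ \bp\in\Z^n\}.
\]

\begin{theorem}\label{thm:B}
Let $\M=f(\Omega)$ be nondegenerate and let $\psi$ be regular with $\tau>1/n$.
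\begin{enumerate}[label=\textup{\roman*)}]
\item If $\W(\psi)\cap\M$ is dense in $\M$, then so is $\Ex(\psi)\cap\M$.
\item Let $0<s\leq d$, and suppose that for some $\kappa>0$ the Hausdorff content satisfies
\begin{equation}\label{eq:content}
\cH^s_\infty(U_Q\cap B)\geq\kappa\lambda(B)\qquad\text{for all $Q\in\N$ and all balls $B\subset\Omega$.}
\end{equation}
Then $\dimH(\Ex(\psi)\cap\M)\geq s$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:content} is a form of Falconer's large intersection property \cite{Fal94}. It is what ubiquity and mass transference arguments provide; see \cite{He}.

\begin{corollary}\label{cor}
Let $\M$ be nondegenerate and let $\psi(q)=o(q^{-1/n})$ be regular, with $\tau<\infty$.
\begin{enumerate}[label=\textup{\roman*)}]
\item If $\tau<\frac3{2n-1}$, or if $\M$ is analytic and $\tau<\frac1m$, then $\dimH(\Ex(\psi)\cap\M)\geq s(\tau)$.
\item If $\M$ is a planar curve and $\tau<1$, then $\dimH(\Ex(\psi)\cap\M)=\frac{2-\tau}{1+\tau}$.
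\item We have $\dimH(\Ex(\psi)\cap\cV_n)\geq\frac2{n(1+\tau)}$, with equality if $\tau>\frac{n+4}{3n}$. For $n=2,3$ and every $\tau$,
\[
\dimH\bigl(\Ex(\psi)\cap\cV_n\bigr)=\max\left\{\frac{2-(n-1)\tau}{1+\tau},\frac2{n(1+\tau)}\right\}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Since $\Ex(\psi)\subset\Bad(\psi)\subset\W(\psi)$, all of these statements also hold for $\Bad(\psi)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:A} allows $\sum\psi(q)^n$ to diverge. Some decay is needed, because $\Ex(q\mapsto2q^{-1/n})$ is empty by Dirichlet's theorem. We do not know whether regularity can be weakened to monotonicity in Theorem~\ref{thm:B}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\tau=1/n$ apply Theorem~\ref{thm:A} near one point, so let $\tau>1/n$. The equalities in ii) and iii) are known for $\W(q\mapsto q^{-\tau})$ in place of $\Ex(\psi)$: see \cite{BDV07} for planar curves, \cite{BB} for $\cV_n$ with $\tau\geq\frac{n+4}{3n}$, and \cite[Theorem 1]{BS} for $\cV_3$. As $\Ex(\psi)\subset\W(q\mapsto q^{-\tau'})$ for all $\tau'<\tau$, the upper bounds follow.

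For the lower bounds we verify \eqref{eq:content}. Fix a ball $B$ and one of the sets $U=U_{Q_0}$. By Lemma~\ref{lem:content} below, it is enough to find arbitrarily small $\rho$ such that
\begin{equation}\label{eq:crit}
\cH^s_\infty(U\cap B(x,\rho))\geq\rho^d\quad\text{for a fixed proportion of the points }x\in B .
\end{equation}
Let $Q\to\infty$ along a sequence with $\psi(Q)=Q^{-\tau+o(1)}$, and put $r=\psi(Q)/Q$. In each of the next three cases $U\cap B(x,\rho)$ contains a ball of radius $\gg r$ for a fixed proportion of $x$, so \eqref{eq:crit} holds whenever $\rho^d=o(r^s)$.
\begin{itemize}
\item On an $n$-nondegenerate curve with $\tau<\frac3{2n-1}$ take $\rho\asymp Q^{-2}\psi(Q)^{1-n}\log Q$. Then $\rho^2=o(r)$, and we use Lemma~\ref{lem:chi}(ii), (iv) with $A=\log Q$ and Lemma~\ref{lem:box}(iv). Lemma~\ref{lem:fibre} carries the resulting dimension bound over to all $\M$.
\item For analytic $\M$ and $\tau<1/m$ take $\rho\asymp(\psi(Q)^mQ^{d+1})^{-1/d}$. By \cite[Theorem 1.4]{Ber12}, a fixed proportion of $B$ lies within $\rho/2$ of points $z$ with $\|qf(z)-\bp\|\leq\psi(Q)/2$ for some $\bp$ and some $Q\ll q\leq Q$.
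\item On $\cV_n$ take $V=Q^{1/n}$ and $\rho=20V^{-2}$. By Dirichlet's theorem, half of $B$ lies within $\rho/2$ of reduced fractions $u/w$ with $V/10\leq w\leq V$. Each gives a rational point of $\cV_n$ with denominator $w^n\leq Q$.
\end{itemize}
It remains to treat $\cV_3$ with $\frac35\leq\tau<\frac23$ and $s<\frac{2-2\tau}{1+\tau}$. As in \cite{BS}, we use rational points on tangent lines. Take $u/w$ and $\rho$ as in the last case, but with $V$ a small multiple of $(Q\psi(Q))^{1/2}$. With $\by(x)=(1,x,x^2,x^3)$, the vector $q\by(u/w)+w\by'(u/w)$ is integral if $q=jw^2$ and $ju\equiv-3\pmod w$. For such $q\in[Q/2,Q]$ the set $U$ contains an interval of length $\asymp r$ about $u/w+w/q$. There are $\asymp QV^{-3}$ of these intervals, with comparable gaps, spread over a length $\asymp r^{1/2}=o(\rho)$. Their union has content $\gg\min\{r^{s/2},QV^{-3}r^s\}$, which exceeds $\rho$ by a power of $Q$.
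\end{proof}

The upper bound in Theorem~\ref{thm:A} comes from \cite{BY}. For the lower bounds we work on curves. A rational point near the curve determines a short arc, and we must stop close to an end of this arc while avoiding the arcs of all other rational points. The difficulty is that the curve may follow a rational subspace there, in which case the end can be covered by smaller arcs. We proceed as follows.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item \emph{Leaving an arc:} If few integer points lie near the tangent line, then the smaller arcs can accumulate at only one place. We leave in the opposite direction.
\item \emph{Isolation:} Two crowded tangent lines would, by adding their integer points, produce too many points in a larger box. So among many separated rational points there is one to which (1) applies.
\item \emph{Small exponents:} For Theorem~\ref{thm:A} we insert (2) at sparse levels of a Cantor construction of badly approximable points.
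\item \emph{Transference:} For Theorem~\ref{thm:B} we start from an arbitrary good approximation. Either (1) applies, or its failure produces many further rational points nearby, and then (2) applies.
\end{enumerate}

\noindent\textbf{Notation:} We write $\lambda$ for Lebesgue measure, $|X|$ for the diameter of $X$, and $B(x,r)$ for a closed ball. The content $\cH^s_\infty(X)$ is the infimum of $\sum|O_i|^s$ over countable covers of $X$. The length of a shortest non-zero vector of a lattice $\Lambda$ is $\delta(\Lambda)$.

\section{Preliminaries}

\begin{proof}[Upper bound in Theorem~\ref{thm:A}]
For $\tau=1/n$ we have $s(\tau)=d$. Otherwise $\W(\psi)\subset\W(q\mapsto q^{-\tau'})$ for $1/n<\tau'<\tau$. By \cite[\S2.2]{BY} the latter set meets $\M$ in dimension $s(\tau')$ provided that
\[
\frac{n\tau'-1}{\tau'+1}\leq\frac{3-2n\tau'}{d(2l-1)(n+1)(2\tau'+1)} .
\]
This holds if $\tau_0$ is close to $1/n$. Now let $\tau'\to\tau$.
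\end{proof}

The lower bounds rely on special cases of two non-divergence estimates.

\begin{theorem}[{\cite[Theorem 5.2]{KM}}]\label{thm:KM}
Let $\Phi:\R\to\mathrm{GL}_{n+1}(\R)$ be a polynomial map and $J$ an interval. Suppose that for every non-zero subgroup $\Gamma\subset\Z^{n+1}$ the covolume of $\Phi(x)\Gamma$ in its span is at least $1$ for some $x\in J$. Then
$\lambda\{x\in J:\delta(\Phi(x)\Z^{n+1})\leq\eps\}\ll\eps^\alpha|J|$ for all $\eps>0$. Here $\alpha>0$ and the implied constant depend only on $n$ and the degree of $\Phi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BKM}}]\label{thm:BKM}
Let $\Omega$ be a sufficiently small ball about a point where $f$ is $l$-nondegenerate. Let $0<\eps\leq1$, $K>0$, $T\geq1$ and $\eps KT^{n-1}\leq1$. The set of $x\in\Omega$ for which
\[
|a_0+\ba\cdot f(x)|<\eps,\qquad\|\nabla(\ba\cdot f)(x)\|<K,\qquad0<\|\ba\|<T
\]
has a solution $(a_0,\ba)\in\Z^{n+1}$ has measure $\ll\max\{\eps,(\eps KT^{n-1})^{1/(n+1)}\}^{1/(d(2l-1))}$.
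\end{theorem}

We pass to simultaneous approximation by Mahler's duality: a unimodular lattice $\Lambda\subset\R^{n+1}$ satisfies $\delta(\Lambda^*)\ll\delta(\Lambda)^{1/n}$. For instance, for some $\alpha>0$,
\begin{equation}\label{eq:tail}
\lambda\{x\in\Omega:\|qf(x)-\bp\|\leq\eps\text{ for some }1\leq q\leq Q,\ \bp\in\Z^n\}\ll(Q\eps^n)^\alpha .
\end{equation}
Indeed, we may assume that $\theta=(Q\eps^n)^{1/(n+1)}$ is small. For $x$ in this set the unimodular lattice of vectors $\theta(q/Q,(\bp-qf(x))/\eps)$ has $\delta\leq\theta$. Duality gives a solution of $|a_0+\ba\cdot f(x)|\ll\theta^{1+1/n}/Q$ with $0<\|\ba\|\ll\theta/\eps$, and Theorem~\ref{thm:BKM} applies with $K\asymp T\asymp\theta/\eps$.

The next lemma is a covering argument of the kind used in \cite{EB,He}.

\begin{lemma}\label{lem:content}
Let $0<t\leq s\leq d$, $0<\kappa\leq1$ and $X,Y\subset\R^d$ with $|Y|\leq1$. Suppose each $x\in X$ is the centre of a ball $B_x$ with $|B_x|\leq1$ and $\cH^t_\infty(Y\cap B_x)\geq\kappa|B_x|^s$. Then $\cH^t_\infty(Y)\gg_d\kappa\,\cH^s_\infty(X)$.
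\end{lemma}

\begin{proof}
Cover $Y$ by sets $O_i$ with $|O_i|\leq1$. If $B_x$ meets some $O_i$ with $|O_i|\geq|B_x|$, then $x$ is within $|O_i|$ of $O_i$. For the other $x$, every $O_i$ meeting $B_x$ lies in $3B_x$. Choose disjoint balls $3B_j$ among the latter such that the $15B_j$ cover these $x$. Then
$\cH^s_\infty(X)\leq\sum_i(3|O_i|)^s+\sum_j(15|B_j|)^s\leq(3^d+15^d/\kappa)\sum_i|O_i|^t$.
\end{proof}

We also need a version of the fibering argument of \cite{Ber15}.

\begin{lemma}\label{lem:fibre}
Let $s>0$. If $X\subset\R^n$ meets every smooth $n$-nondegenerate curve in a set of dimension at least $s$, then $\dimH(X\cap\M)\geq s+d-1$ for every nondegenerate $\M$.
\end{lemma}

\begin{proof}
Let $f$ be $l$-nondegenerate at $0$. Put $\phi(t)=(t^{w+(l+1)^i})_{1\leq i\leq d}$ with $w=(l+1)^{d+1}$. This substitution turns the monomials of degree at most $l$ into distinct powers of $t$, all lower than those coming from monomials of higher degree. So the coordinates of $(1,f\circ\phi)$ have linearly independent Taylor series, and their Wronskian is non-zero at some small $t>0$. This persists for small translates of a short arc of $\phi$, and the translates in transverse directions foliate an open set. Now apply Marstrand's slicing inequality \cite[Chapter 7]{Fal}.
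\end{proof}

\subsection{Boxes along tangent lines}\label{sec:box}

A \emph{curve} is now a smooth map $\gamma$ from an interval to $\R^n$ such that $\|\gamma\|,\|\gamma'\|,\|\gamma''\|\leq C_0$ and one coordinate of $\gamma'$ is identically $\pm1$. Put $\by(x)=(1,\gamma(x))$ and $r_q=\psi(q)/q$. For $v=(q,\bp)\in\Z^{n+1}$ write $q_v=q$ and, if $q\geq1$,
\[
r_v=r_q,\qquad F_v(x)=\|q\gamma(x)-\bp\|/\psi(q).
\]
The function $F_v$ is $C_0/r_v$-Lipschitz, and $\{F_v\leq1\}$ has diameter at most $2r_v$.

Fix levels $0<a<b<1$ and a finite set $\cQ\subset\N$. A \emph{target} is a vector $v$ with $q_v\in\cQ$. We say that $v$ \emph{touches} a set if $F_v\leq a$ somewhere on it. Put
\[
F=\min_{v\text{ a target}}F_v,\qquad Z=\{a<F<b\}.
\]
Our aim is to bound $\lambda(Z)$ from below. Constants may depend on $n,C_0,a,b$, but not on $\cQ$. Following Beresnevich \cite{Ber12}, we detect rational points with the symmetric convex bodies
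\[
K_q(x,h)=\left\{\xi\by(x)+\beta\by'(x)+(0,\bz):|\xi|\leq q,\ |\beta|\leq qh,\ \|\bz\|\leq\tfrac{a+b}2\psi(q)\right\}.
\]
Let $N_q(x,h)$ be the number of integer points in $K_q(x,h)$, and let $C_1=4C_0/(b-a)$.

\begin{lemma}\label{lem:box}
There are constants $C,c_0>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $A\geq1$ we have $\#(AK_q(x,h)\cap\Z^{n+1})\ll A^{n+1}N_q(x,h)$ and $N_q(x,Ah)\ll AN_q(x,h)$.
\item If $|x-x'|\leq2h$ and $h^2\leq r_q$, then $K_q(x',h)\subset CK_q(x,h)$.
\item If $\frac12\leq r_{q'}/r_q\leq2$, then $N_{q'}(x,h)\asymp N_q(x,h)$. If $h^2\leq r_q$, then there are $\ll N_q(x,h)$ vectors $v$ with $\frac12\leq r_v/r_q\leq2$ and $F_v\leq1$ somewhere on $B(x,2h)$.
\item Let $h^2\leq c_0r_v$. If $v$ touches $B(x,h)$, then $v\in K_{q_v}(x,h)$. If $v\in K_{q_v}(x,h)$, then $F_v<b$ on $B(z,c_0r_v)$ for some $z\in B(x,h)$.
\item If $v$ touches $B(x,h)$ and $r_v\geq C_1h$, then $F_v<b$ on $B(x,h)$.
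\end{enumerate}
\end{lemma}

\begin{proof}
A translate of $\frac12K_q(x,h)$ contains at most $N_q(x,h)$ integer points. The bodies in (i) are covered by $O(A^{n+1})$ and $O(A)$ such translates respectively. Parts (ii) and (iv) follow from Taylor's formula, with $z=x+\beta/q_v$ in (iv). By monotonicity, $r_{q'}\asymp r_q$ implies $q'\asymp q$ and $\psi(q')\asymp\psi(q)$, so (iii) follows from (i) and (ii). Part (v) is the Lipschitz bound.
\end{proof}

\subsection{A two-parameter family of lattices}\label{sec:lattice}

Here $\gamma(x)=(x,g(x))$ is $n$-nondegenerate near a closed interval $I_0$ with $|I_0|\leq1$, short enough for Theorem~\ref{thm:BKM}. Put $\nu(q)=q\psi(q)^n=q^{n+1}r_q^n$. Write $v\in\Z^{n+1}$ as $q\by(x)+\beta\by'(x)+(0,0,\bz)$ with $\bz\in\R^{n-1}$. For $t,u\geq0$ the vectors
\[
\kappa\,(q,e^t\beta,e^{t+u}\bz),\qquad\kappa=e^{-(nt+(n-1)u)/(n+1)},
\]
form a unimodular lattice $\Lambda(x,t,u)$. Set
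\[
\chi(x,t,u)=-\log\delta(\Lambda(x,t,u)),\qquad\Theta(x,e^{-t},e^{-t-u})=e^{(n+1)\chi(x,t,u)} .
\]
Such lattices are used for badly approximable points on curves in \cite{Ber15,BNY}. If $x'=x+\xi e^{-t}$ with $|\xi|\leq1$, then the coordinates of $v$ at $x'$ satisfy
\begin{equation}\label{eq:move}
\beta'=\beta-q\xi e^{-t},\qquad\bz'=\bz+O(e^{-2t}|q|+e^{-t}|\beta'|).
\end{equation}
In the next two lemmas $\alpha>0$ depends only on $n$, and the constants in the measure bounds depend only on $\gamma$ and $I_0$.

\begin{lemma}\label{lem:chi}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\chi$ is $1$-Lipschitz in $t$ and in $u$. If $u\leq t$ and $|x-x'|\leq e^{-t}$, then $\chi(x',t,u)=\chi(x,t,u)+O(1)$.
\item For $A\geq1$ we have $\lambda\{x\in I_0:\chi(x,t,u)\geq\log A\}\ll A^{-\alpha}$.
\item Let $r_q\leq h\leq1$ and $\Xi=\Theta(x,h,r_q)\nu(q)h/r_q$. Then $N_q(x,h)\ll1+\Xi$, and $N_q(x,h)>1$ implies $\Xi\gg1$. Also $F_v(x)\leq1$ implies $\Theta(x,r_v,r_v)\nu(q_v)\gg1$ if $r_v\leq1$.
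\item There are $C_2,c_2>0$ with the following property. Let $\nu(Q)\leq1$, $h=C_2r_Q/\nu(Q)$ and $1\leq A\leq1/h$. If $\Theta(x,Ah,Ar_Q)\leq c_2A$, then some $v$ with $Q/A\leq q_v\leq Q$ lies in $K_{q_v}(x,Ah)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and \eqref{eq:move}. In (ii) let $A$ be large. Duality gives a non-zero $(a_0,\ba)\in\Z^{n+1}$ with
\[
|a_0+\ba\cdot\gamma(x)|\ll A^{-1/n}\kappa,\qquad|\ba\cdot\gamma'(x)|\ll\kappa e^t,\qquad\|\ba\|\ll\kappa e^{t+u}.
\]
Since $\kappa\leq1\leq\kappa e^{t+u}$, we have $\ba\neq0$ and Theorem~\ref{thm:BKM} applies with $\eps KT^{n-1}\asymp A^{-1/n}$.

For $h=e^{-t}$ and $r=e^{-t-u}$ the box $\{|q|\leq X,\ |\beta|\leq Xh,\ \|\bz\|\leq Xr\}$ corresponds to a cube of volume $(2X)^{n+1}hr^{n-1}$. So it contains $\ll1+\Theta(x,h,r)X^{n+1}hr^{n-1}$ integer points, and only the origin if the second term is less than $1$. Taking $X\asymp q$ gives (iii).

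In (iv), Minkowski's theorem gives a non-zero $v\in K_Q(x,h)$ with $q_v\geq0$, if $C_2$ is large. If $q_v<Q/A$, then $v$ lies in the box with parameters $X\asymp Q/A$, $Ah$, $Ar_Q$. This forces $\Theta(x,Ah,Ar_Q)\gg A$, which is false for small $c_2$. So $q_v\geq Q/A$, and $v\in K_{q_v}(x,Ah)$.
\end{proof}

\begin{lemma}\label{lem:local}
Put $\eps_0=1/(16n(n+1))$. Let $\sigma,u\geq0$ with $\sigma+u\leq t$, and suppose that $\chi(x,t,u')\leq4\eps_0\sigma$ for $u'=u+\frac38\sigma$ and $u'=u+\frac58\sigma$. Then for $A\geq1$,
\[
\lambda\{x'\in I_0\cap B(x,e^{-t}):\chi(x',t+\sigma,u)\geq\log A\}\ll A^{-\alpha}e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(x,t,u+\sigma/2)$ and $\Phi(\xi)(X,Y,\bz)=(e^{-\sigma/2}X,e^{\sigma/2}(Y-\xi X),\bz)$. By \eqref{eq:move}, $\delta(\Lambda(x+\xi e^{-t},t+\sigma,u))\asymp\delta(\Phi(\xi)\Lambda)$ for $|\xi|\leq1$. Let $w$ be the exterior product of a basis of a subgroup of $\Lambda$ of rank $k$, with $1\leq k\leq n$. Let $\varrho=\sup_{|\xi|\leq1}|\Phi(\xi)w|$ in the Euclidean norm. By Theorem~\ref{thm:KM} it suffices to show that $\varrho\gg1$.

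Write $w=w_0+w_1+w_2$, where $w_j$ involves exactly $j$ of the first two basis vectors. As $\Phi(\xi)$ fixes $w_0$ and $w_2$, we have $|w_0|,|w_2|\leq\varrho$. Taking $\xi=\pm1$ gives $|w_1|\leq e^{-\sigma/2}\varrho$. By the Cauchy--Binet formula, $\sum_j|w_j|^2X^j=\det(G_0+XG_1)$ for two positive semidefinite matrices $G_0,G_1$. This polynomial has only real roots, so $|w_0||w_2|\leq|w_1|^2$. Hence one of $|w_0|,|w_2|$ is at most $e^{-\sigma/2}\varrho$.

Adding $\mu$ to the last parameter of $\Lambda$ multiplies $w_j$ by $e^{\mu(2k/(n+1)-j)}$. Take $\mu=\sigma/8$ if $w_0$ is the small component, and $\mu=-\sigma/8$ otherwise. Then all three components become at most $e^{-\sigma/(4(n+1))}\varrho$. By Minkowski's theorem, $\delta(\Lambda(x,t,u'))\ll\varrho^{1/k}e^{-4\eps_0\sigma}$ for one of the two values of $u'$. The hypothesis now gives $\varrho\gg1$.
\end{proof}

\section{Isolating a rational point}

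We keep the notation of \S\ref{sec:box}. Neither nondegeneracy nor regularity is used in this section.

\subsection{Leaving an arc}

\begin{lemma}\label{lem:exit}
For $0<\beta<1$ there is $E_1=E_1(n,\beta)\geq1$ such that the following holds for all large $A_0$. Let $A_1=A_0^{E_1}$ and $I=B(z,\ell)$ with $\ell\leq1/A_1$. Suppose that, for all $A\in[A_0,A_1]$,
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $\lambda(\{F<b\}\cap B(z,\ell/2))\geq\ell/A_0$ and $\lambda(\{F\leq a\}\cap I)\leq\ell/4$;
\item the points of $I$ touched by targets with $r_v<\ell/A$ have measure at most $\ell A^{-\beta}$;
\item $N_{q_v}(z,Ar_v)\leq A^{1-\beta}$ for each target $v$ touching $I$ with $\ell/A\leq r_v\leq C_1\ell$.
\end{enumerate}
Then $\lambda(Z\cap I)\geq\ell/A_1$.
\end{lemma}

\begin{proof}
By (E1) the conclusion holds unless
\begin{equation}\label{eq:wlog}
\lambda(\{F\leq a\}\cap B(z,\ell/2))\geq\ell/(2A_0)
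\end{equation}
and both components of $I\setminus B(z,\ell/2)$ contain a point with $F\geq b$. So assume both. By Lemma~\ref{lem:box}(v), every target touching $I$ has $r_v\leq C_1\ell$.

Put $P=(n+3)/\beta$, $P'=3P/\beta$ and $E_1=(P')^{n+2}$. Let $S(A)$ be the set of targets touching $I$ with $r_v\geq\ell/A$. Its span increases with $A$. Hence for some $A=A_0^{(P')^i}$ with $0\leq i\leq n+1$, the sets $S(A)$ and $S(A^{P'})$ have the same span $V\subset\R^{n+1}$. We claim that
\[
Y=\{x\in I:\dist(\by(x),V)\leq\ell A^{-2P}\}
\]
has diameter at most $\ell A^{-P}$.

Suppose not. A difference quotient then gives $\dist(\by'(z),V)\ll A^{-P}+\ell\ll A^{-P}$. Let $q$ be the largest denominator in $S(A)$ and put $K=K_q(z,r_q)$. Each $v\in S(A)$ equals $q_v\by(z)+(0,O(q\ell))$, and $q\ell\leq A\psi(q)$, so $S(A)\subset O(A)K$. By rounding coefficients, each point of $V$ differs from an integer point by an element of $O(A)K$. The same holds for $\xi\by'(z)$ with $|\xi|\leq A^P\psi(q)$, because this point is within $O(\psi(q))$ of $V$. Values of $\xi$ spaced by a large multiple of $A\psi(q)$ give distinct integer points. Thus $O(A)K_q(z,A^Pr_q)$ contains $\gg A^{P-1}$ integer points. Lemma~\ref{lem:box}(i) gives $N_q(z,A^Pr_q)\gg A^{P-n-2}$, whereas (E3) bounds this by $A^{P-n-3}$. The claim follows.

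Let $Y_1$ be the convex hull of $Y$. Let $Y_2$ be the set in (E2) for $A^{P'}$, so that $\lambda(Y_2)\leq\ell A^{-3P}$. A target in $S(A^{P'})\setminus S(A^{2P})$ lies in $V$, and therefore touches $I$ only within $Y$. Put $F^*=\min_{v\in S(A^{2P})}F_v\geq F$. On $I\setminus(Y_1\cup Y_2)$ we then have $F\leq a$ if and only if $F^*\leq a$.

By \eqref{eq:wlog} there is $x_0\in B(z,\ell/2)\setminus(Y_1\cup Y_2)$ with $F^*(x_0)\leq a$. On each side of $x_0$ there is a point of $I$ with $F^*\geq b$, and the segment from $x_0$ to one of them misses $Y_1$. As $F^*$ is $C_0A^{2P}/\ell$-Lipschitz, we have $a<F^*<b$ on a subinterval of this segment of length $\gg\ell A^{-2P}$. Its points outside $Y_2$ belong to $Z$.
\end{proof}

\subsection{Comparing two tangent lines}

\begin{lemma}\label{lem:pair}
There is $E_2=E_2(n)$ such that the following holds for all large $T$. Let $T^{E_2}\leq L\leq2^T$ and $r>0$, and put $\rho=T^5Lr$ and $\ell=T^{30}r$. Assume that $\rho\leq1$ and that $r_q\geq\max\{\rho^2,2^{-T/2}r\}$ for all $q\in\cQ$. Let $X$ be a set with $|X|\leq\rho$ and $\lambda(X)\geq\rho/T$ such that, for all $x\in X$,
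\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $F<b$ on $B(z_x,r/T)$ for some $z_x\in B(x,Lr)$;
\item no target with $r_v>Tr$ touches $B(x,2Lr)$;
\item $N_q(x,Lr_q)\leq T$ for all $q\in\cQ$ with $r_q\leq Tr$.
\end{enumerate}
Then some $z=z_x$ satisfies $\lambda(Z\cap B(z,\ell))\geq\ell T^{-E_2}$ and
\begin{equation}\label{eq:small}
\sum_v2r_v\leq\ell A^{-1/4}\qquad(T^{29}\leq A\leq L),
\end{equation}
where $v$ runs over the targets with $r_v\leq\ell/A$ and $F_v\leq1$ somewhere on $B(z,2\ell)$.
\end{lemma}

\begin{proof}
Choose at least $T^4/6$ points $x_i\in X$ that are $3Lr$-separated. The points $z_i=z_{x_i}$ are $Lr$-separated. Fix $q\in\cQ$ with $r_q\leq Tr$, fix $h\in[\ell,Lr]$, and write $K_i=K_q(z_i,h)$. Let $i\neq j$. Considering the fibres of the addition map gives
\[
\#(K_i\cap\Z^{n+1})\,\#(K_j\cap\Z^{n+1})\leq\#\bigl((K_i+K_j)\cap\Z^{n+1}\bigr)\,\#\bigl(2K_i\cap2K_j\cap\Z^{n+1}\bigr).
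\]
By Lemma~\ref{lem:box}(ii), $K_i+K_j\subset O(1)K_q(x_i,\rho)$. Since $\rho^2\leq r_q$, a point of $2K_i\cap2K_j$ with first coordinate $\xi$ has the form
\[
\xi\by(x_i)+\bigl(\xi(z_k-x_i)+O(qh)\bigr)\by'(x_i)+(0,O(\psi(q)))
\]
for both $k=i$ and $k=j$. Subtracting gives $|\xi||z_i-z_j|\ll qh$. As $|z_i-x_i|\leq|z_i-z_j|$, the point lies in $O(1)K_q(x_i,h)$. By (P3) and Lemma~\ref{lem:box}(i),
\[
N_q(z_i,h)N_q(z_j,h)\ll N_q(x_i,\rho)N_q(x_i,h)\ll\frac{T^6r}{r_q}\cdot T\Bigl(1+\frac h{Lr_q}\Bigr)\ll T^7\Bigl(\frac h{r_q}\Bigr)^2\min\Bigl\{\frac h{r_q},L\Bigr\}^{-1}.
\]
So $N_q(z_i,h)$ is bounded by a constant times the square root of the right-hand side, for all $i$ with at most one exception.

There are $O(T^2)$ dyadic ranges for the pair $(r_q,h)$. Fix one pair in each, and choose $z=z_i$ that is exceptional for none of them. Since $h/r_q\geq T^{29}$, Lemma~\ref{lem:box}(i), (iii) give
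\begin{equation}\label{eq:sparse}
N_q(z,h)\leq\frac h{r_q}\min\Bigl\{\frac h{r_q},L\Bigr\}^{-1/3}\qquad(q\in\cQ,\ r_q\leq Tr,\ \ell\leq h\leq Lr).
\end{equation}
By Lemma~\ref{lem:box}(iii), each dyadic range of $r_v$ contributes $\ll\ell A^{-1/3}$ to the sum in \eqref{eq:small}. There are at most $T$ ranges, so \eqref{eq:small} holds.

Now apply Lemma~\ref{lem:exit} with $\beta=1/4$ and $A_0=T^{31}$, taking $E_2=31E_1+31$. By (P2), every target touching $B(z,\ell)$ has $r_v\leq Tr=\ell T^{-29}$. Hence (E1) follows from (P1) and \eqref{eq:small}, (E2) from \eqref{eq:small}, and (E3) from \eqref{eq:sparse}.
\end{proof}

\section{Cantor construction for small exponents}

We now prove the lower bound in Theorem~\ref{thm:A}. By Lemma~\ref{lem:fibre} it suffices to treat a curve $\gamma$ as in \S\ref{sec:lattice}. Fix $0<s<\frac{n+1}{\tau+1}-(n-1)$, and let $O_1,O_2,\dots$ be any intervals of positive length with $\sum|O_i|^s\leq|I_0|/24$. We shall find $x\in I_0\setminus\bigcup O_i$ with $\gamma(x)\in\Ex(\psi)$. This shows that the dimension is at least $s$.

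\subsection{Parameters}

Let $\zeta=\alpha\eps_0/2$ and $H=2+210/\zeta$, with $\alpha$ and $\eps_0$ from \S\ref{sec:lattice}. We require $n\tau_0-1\leq1/(4H+20)$. Choose $\theta$ with
\[
n\tau-1<\theta<\frac1{4H+20},\qquad\omega:=\frac{n\theta}{n+1+\theta}<1-s .
\]
Next choose $\eta,\xi>0$ with $(E_2+40)\eta\leq1/32$ and $\omega(1+(E_2+40)\eta)+2\xi\leq1-s$. Let $M=e^\Delta$ be an integer, large in terms of these numbers, $\gamma$ and $I_0$. In particular $M^\xi\geq2$.

The function $\nu(q)$ tends to $0$, while $q^\theta\nu(q)$ is unbounded. Take $Q'$ at which the latter exceeds $1$ and all its earlier values, and let $Q$ maximise $\nu$ on $[Q',\infty)$. This gives arbitrarily large $Q$ with
\begin{equation}\label{eq:peak}
\nu(Q)\geq Q^{-\theta},\qquad\nu(q)\leq\nu(Q)\max\{1,Q/q\}^\theta\leq\nu(Q)\max\{1,r_q/r_Q\}^{1/6}\quad(q\in\N).
\end{equation}
To such a $Q$ we attach
\[
r=r_Q,\qquad P=1/\nu(Q),\qquad T=P^\eta,\qquad L=PT^{1/2},
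\]
and $\rho,\ell$ as in Lemma~\ref{lem:pair}. From $r^{-n}=PQ^{n+1}$ we get $P\leq r^{-\omega}$. Let $k_0$ be the largest integer with $M^{-k_0}\geq P^3r$. Let $k_1$ and $k_2$ be the least integers with $M^{-k_1}\leq r/P$ and $M^{-k_2}\leq rP^{-H}$. For large $Q$,
\begin{equation}\label{eq:ranges}
M^{-k_0}\leq r^{1/2},\qquad k_2-k_0\leq k_0/2,\qquad\rho^2\leq M^{-k_2},\qquad P^{H-2}\leq M^{k_2-k_1}\leq P^H .
\end{equation}
Put $\cQ=\{q:M^{-k_2}\leq r_q\leq M^{-k_0}\}$. We call these data an \emph{excursion}.

Fix a sequence of excursions, the $i$th having levels $a=1-\frac2{i+3}$ and $b=1-\frac1{i+3}$. Each $Q$ is taken large in terms of $i$, $M$ and all earlier choices. In particular, the intervals $[k_0,k_2]$ are disjoint, and each $T$ exceeds the product of all earlier values of $P^2$.

\subsection{Nested sets}

The intervals of \emph{level} $k$ are the $M^k$ closed intervals of equal length into which $I_0$ is divided. For $1\leq j\leq k$, \emph{condition $(k,j)$} is
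\[
\chi(x,k\Delta,j\Delta)\leq\eps_0j\Delta .
\]
It is \emph{waived} if $k>k_0$ and $k+4j\leq k_2$ for some excursion, and \emph{imposed} otherwise. Put $\cS_0=I_0$. We obtain $\cS_k$ from $\cS_{k-1}$ by deleting each interval of level $k$
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item on which an imposed condition $(k,j)$ fails at some point;
\item or which meets some $O_i$ with $M^{-k}<|O_i|\leq M^{1-k}$;
\item or, if $k=k_1$ for an excursion, which is not contained in the set $Y$ of the next lemma;
\item or, if $k=k_2$ for an excursion, which meets $\{F_v\leq1\}$ for a small target $v$.
\end{enumerate}
Here a target of the excursion is \emph{small} if $r_v\leq\ell P^{-1/2}$, and \emph{large} otherwise. Write $\mu_k=\lambda(\cS_k)$, and $\mu_k=\mu_0$ for $k<0$.

\begin{lemma}\label{lem:excursion}
Suppose $\mu_{k_0}>0$ for the $i$th excursion. There is a union $Y\subset\cS_{k_0}$ of intervals of level $k_1$ such that
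\begin{enumerate}[label=\textup{(\alph*)}]
\item on $Y$, the minimum of $F_v$ over the large targets lies in $(1-\frac3{i+3},1)$;
\item $\lambda(Y)\geq\mu_{k_0}P^{-1}T^{-E_2}$;
\item $\lambda(Y\cap O)\ll\min\{|O|,\ell\}+|O|\ell/\rho$ for every interval $O$;
\item rule \textup{(D4)} deletes measure at most $P^{-1/16}\lambda(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_0=k_0\Delta$. Let $X$ be the set of $x\in\cS_{k_0}$ such that
\[
e^{(n+1)\chi(x,t_0+\sigma,u)}\leq T^{1/10}\qquad\text{whenever }0\leq u\leq\sigma\leq(k_2-k_0)\Delta .
\]
All conditions $(k_0,j)$ are imposed, so $\chi(x,t_0,u)\leq\eps_0u+2\Delta$ on $\cS_{k_0}$ for $u\leq t_0$. Thus Lemma~\ref{lem:local} applies to each of the above pairs with $\sigma\geq\Delta/\eps_0$. For the remaining pairs $\chi=O(\Delta)$. By Lemma~\ref{lem:chi}(i) it is enough to test $O(\log^2P)$ pairs. Hence $X$ fills a proportion $1-o(1)$ of each interval of $\cS_{k_0}$, as $Q\to\infty$.

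We check (P1)--(P3) for $x\in X$. Every value of $\Theta$ used below is at most $T^{1/10}$, because $e^{-t_0}\geq P^3r$. Lemma~\ref{lem:chi}(iv) with $A=T^{1/3}$ gives $v\in K_{q_v}(x,Lr)$ with $QT^{-1/3}\leq q_v\leq Q$. By \eqref{eq:peak} we have $r\leq r_v\leq Tr$. So $v$ is a target, and (P1) follows from Lemma~\ref{lem:box}(iv).

If $q\in\cQ$, $r_q>Tr$ and $h=\max\{2Lr,r_q\}$, then \eqref{eq:peak} gives
\[
\nu(q)h/r_q\ll T^{1/2}(r/r_q)^{5/6}+P^{-1/2}\ll T^{-1/3}.
\]
So $N_q(x,h)=1$ by Lemma~\ref{lem:chi}(iii), and (P2) follows from Lemma~\ref{lem:box}(iv). If $r_q\leq Tr$, then $\nu(q)L\leq T^{2/3}$, and Lemma~\ref{lem:chi}(iii) gives (P3).

Cut each interval of $\cS_{k_0}$ into windows of length $\rho$. Keep every third window, away from the ends, and apply Lemma~\ref{lem:pair} in those at least half filled by $X$. We obtain $\gg\mu_{k_0}/\rho$ points $z$, which are $\rho$-separated. By \eqref{eq:small}, the small targets with $F_v\leq1$ somewhere on $B(z,2\ell)$ satisfy $\sum2r_v\leq\ell P^{-1/8}$. So the points of $Z\cap B(z,\ell)$ at which $F_v>1$ for all small $v$ have measure at least $\frac12\ell T^{-E_2}$. Let $Y$ be the union, over all $z$, of the intervals of level $k_1$ containing such a point. Then (b) and (c) hold. A large $F_v$ varies by $O(P^{-1/2})$ on an interval of level $k_1$, which gives (a). Each small target causes a deletion of measure at most $4r_v$ in (D4), and $T^{E_2}\leq P^{1/32}$. This gives (d).
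\end{proof}

\subsection{The surviving measure}

The following induction is modelled on the generalised Cantor sets of Badziahin and Velani \cite{BV}.

\begin{lemma}\label{lem:survive}
For each excursion $\mu_{k_1}\geq\frac12\lambda(Y)\geq P^{-2}\mu_{k_0}$. At all other levels $\mu_k\geq\frac12\mu_{k-1}$.
\end{lemma}

\begin{proof}
Assume the statement below level $k$, and let $(k,j)$ be imposed. By Lemma~\ref{lem:chi}(i), we have $\chi(x,k\Delta,j\Delta)\geq\eps_0j\Delta-O(1)$ throughout each interval that it deletes. If $17j>k$ we bound the deleted measure by Lemma~\ref{lem:chi}(ii). If $17j\leq k$, then $(k-8j,4j)$ and $(k-8j,6j)$ are imposed, since waiving either would waive $(k,j)$. We may then use Lemma~\ref{lem:local} on each interval of $\cS_{k-8j}$, with $u=j\Delta$ and $\sigma=8j\Delta$. In both cases the deleted measure is at most $M^{-\zeta j}\mu_{k-17j}$.

Next we claim that $\mu_{k-17j}\leq2^{17j}M^{\zeta j/2}\mu_{k-1}$. This is clear unless $k-17j<k_1<k$ for some excursion. Take the last such excursion. Since $k+4j>k_2$, we have $21j>k_2-k_1$, and so $M^{\zeta j/2}\geq P^5$. This excursion and all earlier ones together cost a factor of at most $P^3$, which proves the claim. Hence condition $(k,j)$ deletes at most
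\begin{equation}\label{eq:deleted}
(2^{17}M^{-\zeta/2})^j\mu_{k-1},
\end{equation}
and (D1) deletes at most $\mu_{k-1}/8$ in total.

If $P,T$ belong to the last excursion with $k_1<k$, then by Lemma~\ref{lem:excursion}(b) and $P\leq M^{\omega k_1}$,
\[
\mu_{k-1}\geq\mu_02^{-(k-1)}(2PT^{E_2+1})^{-1}\geq\mu_0M^{-(k-1)(1-s)} .
\]
The final bound also holds before the first excursion. So (D2) deletes at most $3M^{-(k-1)(1-s)}\sum|O_i|^s\leq\mu_{k-1}/8$. If $k=k_2$, then (D4) deletes at most $P^{-1/16}2^{k_2-k_1}\mu_{k-1}$. This is at most $\mu_{k-1}/8$ by \eqref{eq:ranges}, as $M$ is large. This settles every level that is not some $k_1$.

For $k=k_1$ we show that (D1) and (D2), at levels $k'\in(k_0,k_1]$, remove only $o(\lambda(Y))$ from $Y$. An imposed $(k',j)$ has $4j>k_2-k_1$, so $M^{\zeta j/4}\geq P^5$. By \eqref{eq:deleted}, (D1) deletes $O(P^{-5}\log P)\mu_{k_0}$ in total. The intervals $O_i$ concerned have $|O_i|\leq M^{-k_0}$. By Lemma~\ref{lem:excursion}(c), (D2) removes from $Y$ a measure
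\[
\ll\ell^{1-s}+M^{-k_0(1-s)}\ell/\rho\leq T^{30}\bigl(r^{1-s}+M^{-k_0(1-s)}P^{-1}\bigr).
\]
On the other hand $\lambda(Y)\gg M^{-\xi k_0}P^{-1}T^{-E_2-1}$. The quotient is
\[
\ll T^{E_2+31}\bigl(Pr^{1-s-\xi}+M^{-\omega k_0}\bigr)\leq r^\xi+T^{E_2+31}P^{-1/2}=o(1).\qedhere
\]
\end{proof}

By compactness there is $x\in\bigcap_k\cS_k$, and by (D2) it lies in no $O_i$. For the $i$th excursion, (D3) and (D4) give $1-\frac3{i+3}<\min_{q_v\in\cQ}F_v(x)<1$. Suppose that $q_v$ is large and belongs to no excursion. Then $(k,1)$ is imposed for some $k$ with $|k\Delta+\log r_v|\leq\Delta$, so $\chi(x,-\log r_v,0)\leq3\Delta$. Since $\nu(q)\to0$, Lemma~\ref{lem:chi}(iii) gives $F_v(x)>1$. Therefore $\gamma(x)\in\Ex(\psi)$, and Theorem~\ref{thm:A} is proved.

\section{The transference theorem}

From now on $q^c\psi(q)$ is non-increasing, where we may take $0<c\leq1$. Put $G=2+1/c\geq3$. As in \cite{KLWZ}, we work with sets of positive Lebesgue measure that avoid the unwanted rational points.

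\subsection{Polynomial curves}\label{sec:poly}

Fix $D,Q\in\N$ and $\delta_0,\eps'>0$. Let $R$ be small in terms of these numbers and $\psi,n,C_0,a,b$, and put $T=(\log1/R)^3$. Let $\gamma$ be a polynomial curve of degree at most $2D+2$ on $[-R^{1/2},R^{1/2}]$. We use the notation of \S\ref{sec:box} with $\cQ=\{q\geq Q:r_q\geq R^D\}$, and assume that
\begin{gather}
\|q\gamma(x)-\bp\|\geq\delta_0\qquad(1\leq q<Q,\ \bp\in\Z^n,\ |x|\leq R^{1/2}),\label{eq:lowq}\\
\lambda(\{F<b\}\cap[-h,h])\leq R^{\eps'}h\qquad(R\leq h\leq R^{1/2}).\label{eq:thin}
\end{gather}
The exponents $E_3,E_4,E_5$ below depend only on $n,c,D$, and all estimates are uniform in $\gamma$. The letter $J$ denotes an interval $[-h,h]$ with $R\leq h\leq R^{2/3}$. For a target $v$, let $L(x,v)\in[1,\infty]$ be the least $L\geq1$ with $v\in K_{q_v}(x,Lr_v)$. Regularity enters only through the next lemma.

\begin{lemma}\label{lem:regular}
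Let $x\in J$ with $F(x)>a$. Let $q\in\cQ$, $A\geq T$ and $A^Gr_q\leq|J|$. Suppose that $v=(q_v,\bp)\neq0$ satisfies $0\leq q_v\leq q$ and $\|q_v\gamma(x)-\bp\|\leq(C_0+1)A\psi(q)$. Then $v$ is a target and $q_v\gg A^{-1/c}q$. If also $v\in K_q(x,Ar_q)$, then
\[
L(x,v)\leq A\qquad\text{and}\qquad L(x,v)^Gr_v\leq A^Gr_q .
\]
\end{lemma}

\begin{proof}
As $\psi(q)\ll q^{-c}$, we have $(A\psi(q))^{G-1}\ll A^Gr_q\leq|J|$, which is small. So $q_v\neq0$, and $v$ is a target by \eqref{eq:lowq}. Put $\vartheta=\psi(q_v)/\psi(q)\geq1$. From $F_v(x)>a$ we get $\vartheta\ll A$. Regularity gives $q/q_v\leq\vartheta^{1/c}$, and hence $r_v\leq\vartheta^{G-1}r_q$. Finally, $v\in K_q(x,Ar_q)$ implies $L(x,v)\leq\max\{1,A/\vartheta\}$. The assertions follow.
\end{proof}

We call $(J,q,A)$ a \emph{cloud} if $q\in\cQ$, $A\geq T$, $A^Gr_q\leq|J|$, and $N_q(x,Ar_q)>1$ for every $x\in J$ with $F(x)>a$.

\begin{lemma}\label{lem:dense}
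There is $E_3\geq1$ with the following property. Let $A\geq T$ and $\varrho\leq|J|A^{-GE_3}$. Suppose the points of $J$ touched by targets with $r_v\leq\varrho$ have measure at least $|J|/A$. Then there is a cloud $(J,q,A^{E_3})$ with $r_q\leq\varrho$.
\end{lemma}

\begin{proof}
One dyadic range of $r_v$ accounts for measure at least $|J|A^{-2}$. Let $q$ be its largest denominator, and put
\[
\Phi(x)(\xi,\bp)=\bigl(\xi/q,\ (\bp-\xi\gamma(x))/\psi(q)\bigr).
\]
Then $\delta(\Phi(x)\Z^{n+1})\leq2$ on a set of measure at least $|J|A^{-2}$. Apply Theorem~\ref{thm:KM} to $A^{-3/\alpha}\Phi$. It gives a subgroup $\Gamma$ of some rank $k\geq1$ such that $\Phi(x)\Gamma$ has covolume at most $A^{3k/\alpha}$ for all $x\in J$. Put $W=A^{3(n+1)/\alpha}$ and define $E_3$ by $A^{E_3}=W^2$. Let $w(x)$ be the image under $\Phi(x)$ of the exterior product of a basis of $\Gamma$. It is a polynomial with $|w|\leq W$ on $J$, so $|w'|\ll W/|J|$ on $J$.

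Fix $x\in J$ with $F(x)>a$, and let $V$ be the span of $\Phi(x)\Gamma$. By Lemma~\ref{lem:regular}, a non-zero integer vector $v$ with $\|\Phi(x)v\|\leq a$ would be, up to sign, a target touching $x$. So there is none, and $|w(x)|\gg1$. By Minkowski's theorem there is a non-zero $v\in\Gamma$ with $\|\Phi(x)v\|\leq W$. By Lemma~\ref{lem:regular} it has $|q_v|\gg W^{-1/c}q$. Now differentiate the identity $\Phi v\wedge w=0$ at $x$. Since $\Phi'(x)v=-q_v\by'(x)/\psi(q)$, we obtain
\[
\dist(\by'(x),V)\ll\frac{\psi(q)}{|q_v|}\cdot\frac{W^2}{|J|}\ll\frac{W^Gr_q}{|J|}\leq W^{-G}.
\]
Let $\be\in V$ be nearest to $\by'(x)$. The body $\{\beta\be+\bz:|\beta|\leq W^2,\ \bz\in V,\ \|\bz\|\leq a/2\}$ has $k$-dimensional volume $\gg W^2$. So it contains $\Phi(x)v^*$ for some non-zero $v^*\in\Gamma$. Then $\|\Phi(x)v^*-\beta\by'(x)\|\leq a$ with $|\beta|\leq W^2$, which gives $v^*\in K_q(x,W^2r_q)$.
\end{proof}

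\begin{lemma}\label{lem:cloud}
There is $E_4\geq1$ such that every cloud $(J,q,A)$ with $A^{E_4}\leq R^{-1/10}$ satisfies $\lambda(Z\cap J)\geq|J|A^{-E_4}$.
\end{lemma}

\begin{proof}
For $x\in J$ and $\varrho\leq|J|$ put
\[
L^*(x,\varrho)=\min\{L(x,v):v\text{ a target},\ L(x,v)^Gr_v\leq\varrho\},
\]
with $\min\emptyset=\infty$. Let $X_0$ be the set of $x\in J$ with $F(x)\geq b$ and $L^*(x,|J|)\geq R^{-\eps'/2}$. If the second condition fails, Lemma~\ref{lem:box}(iv) shows that the maximal function of the indicator of $\{F<b\}\cap5J$ is $\gg R^{\eps'/2}$ at $x$. By \eqref{eq:thin} and the maximal inequality, $\lambda(X_0)\geq|J|/2$. On $X_0$ we have $L^*(x,|J|)\leq A$, by Lemma~\ref{lem:regular}.

\emph{Choice of scale.} Put $E=5E_3$, $E_4=GE^{10D+2}$ and $\varrho_j=|J|R^{j/10}$. For $x\in X_0$ let $j\geq0$ be least with
\begin{equation}\label{eq:gap}
L^*(x,\varrho_{j+1})>L^*(x,\varrho_j)^E .
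\end{equation}
Then $j<10D$, because $L^*(x,\varrho_{10D})=\infty$. Let $v_x$ attain $L^*(x,\varrho_j)$. By the pigeonhole principle there are $j,L,r$ and a set $X\subset X_0$ with $\lambda(X)\geq4|J|/T$ on which this $j$ occurs and
\[
L/2<L(x,v_x)\leq L,\qquad r/2<r_{v_x}\leq r .
\]
We have $R^{-\eps'/2}\leq L\leq2A^{E^{10D}}$, and so $L^{GE}\leq R^{-1/10}$. Also $(L/2)^Gr/2\leq\varrho_j$, while \eqref{eq:gap} gives $r_{v_x}>\varrho_{j+1}L^{-G}\geq\varrho_{j+2}$.

\emph{Very small targets.} The points of $J$ touched by targets with $r_v\leq\varrho_{j+2}$ have measure less than $|J|L^{-4}$. Otherwise Lemmas~\ref{lem:dense} and \ref{lem:regular} would give $L^*(x,\varrho_{j+1})\leq L^{4E_3}$ on $X$, contrary to \eqref{eq:gap}.

\emph{The other targets.} We apply Lemma~\ref{lem:pair} to $\cQ'=\{q\in\cQ:r_q>\varrho_{j+2}\}$. Its numerical hypotheses hold, since $\rho=T^5Lr\leq\varrho_j/L$ gives $\rho^2\leq\varrho_{j+2}$. Let $x\in X$. Lemma~\ref{lem:box}(iv), applied to $v_x$, gives (P1).

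Suppose a target $v$ with $r_v>Tr$ touches $B(x,2Lr)$. Since $F(x)\geq b$, Lemma~\ref{lem:box}(v) gives $r_v\leq2C_1Lr$. Lemma~\ref{lem:box}(iv) gives $L(x,v)\leq\max\{1,2Lr/r_v\}$. Hence
\begin{equation}\label{eq:better}
L(x,v)<L/2,\qquad L(x,v)^Gr_v\leq(L/2)^Gr/2\leq\varrho_j ,
\end{equation}
which contradicts the choice of $v_x$. This proves (P2).

If $q\in\cQ'$ and $r_q\leq Tr$, then a non-zero integer point of $K_q(x,LT^{-1/2}r_q)$ would again give \eqref{eq:better}, by Lemma~\ref{lem:regular}. So there is none, and $N_q(x,Lr_q)\ll T^{1/2}$. This proves (P3).

Cut $J$ into windows of length $\rho$ and discard those within $\rho$ of its ends. At least $|J|/(T\rho)$ of the rest meet $X$ in measure at least $\rho/T$. By Lemma~\ref{lem:pair}, the set $Z'$ attached to $\cQ'$ satisfies
\[
\lambda(Z'\cap J)\gg\frac{|J|}{T\rho}\,rT^{-E_2}=\frac{|J|}{LT^{E_2+6}} .
\]
A point of $Z'$ lies in $Z$ unless it is touched by a target with $r_v\leq\varrho_{j+2}$. Hence $\lambda(Z\cap J)\geq|J|L^{-2}\geq|J|A^{-E_4}$.
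\end{proof}

\begin{lemma}\label{lem:line}
There is $E_5$ with the following property. Let $0<\eps\leq1/(10E_5)$, and let $R$ be small also in terms of $\eps$. If $\lambda(\{F<b\}\cap[-R,R])\geq R^{1+\eps}$, then
\[
\lambda\bigl(Z\cap B(0,R^{1-E_5\eps})\bigr)\geq R^{1+E_5\eps}.
\]
\end{lemma}

\begin{proof}
Consider Lemma~\ref{lem:exit} with $z=0$, $\ell=2R$, $A_0=R^{-2\eps}$ and $\beta=1/(2GE_3)$, and put $E_5=3E_1E_4$. Condition (E1) holds by hypothesis and \eqref{eq:thin}. If (E2) and (E3) hold as well, we are done.

If (E2) fails for some $A$, apply Lemma~\ref{lem:dense} with $J=I$, $\varrho=\ell/A$ and $2A^\beta$ in place of $A$. This gives a cloud. If (E3) fails for $A$ and $q=q_v$, put $J=B(0,Ar_q)$. For $x\in J$, Lemma~\ref{lem:box}(i), (ii) give
\[
N_q(x,A^{2\beta}r_q)\gg A^{2\beta-1}N_q(x,Ar_q)\gg A^{2\beta-1}N_q(0,Ar_q)>A^\beta ,
\]
so $(J,q,A^{2\beta})$ is a cloud. In both cases $I\subset J\subset B(0,C_1A_1\ell)$, and the last parameter of the cloud is at most $A_1=R^{-2E_1\eps}$. Now apply Lemma~\ref{lem:cloud}.
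\end{proof}

\subsection{From curves to manifolds}

Let $f$ and $\psi$ be as in Theorem~\ref{thm:B}. Both assertions are local, so we shrink $\Omega$ until \eqref{eq:tail} holds and each derivative of $f$ is bounded. Put
\[
\mathcal F_Q(x)=\inf_{q\geq Q,\ \bp\in\Z^n}\|qf(x)-\bp\|/\psi(q),\qquad\text{so that }U_Q=\{\mathcal F_Q<1\}.
\]
Let $U(\varrho)$ be the set $U_Q$ for the least $Q$ with $r_Q<\varrho$. Fix $\tau_1\in(1/n,\tau)$. If $q\asymp2^k$ and $r_q<\varrho$, then $\psi(q)\ll\min\{2^{-k\tau_1},2^k\varrho\}$. Summing \eqref{eq:tail} over dyadic ranges of $q$ gives $\sigma\in(0,1)$ with
\begin{equation}\label{eq:tails}
\lambda(U(\varrho))\ll\varrho^\sigma,\qquad\lambda(U_Q)\ll Q^{-3\sigma(1+\tau_1)} .
\end{equation}
Call $x_0\in\Omega$ \emph{typical} if there is $Q(x_0)$ such that $x_0\notin U_{Q(x_0)}$ and
\begin{equation}\label{eq:typical}
\lambda(U_{Q(x_0)}\cap B(x_0,h))\leq h^{d+\sigma}\qquad\text{for all small }h .
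\end{equation}
Almost every point is typical. Indeed, by \eqref{eq:tail} almost every $x_0$ satisfies $\|qf(x_0)-\bp\|\geq q^{-\tau_1}\geq2\psi(q)$ for all $q\geq Q(x_0)$. Then $U_{Q(x_0)}\cap B(x_0,h)\subset U_{Q_h}$, where $Q_h\asymp h^{-1/(1+\tau_1)}$ does not depend on $x_0$. By \eqref{eq:tails} and Fubini's theorem, the $x_0$ with $\lambda(U_{Q_h}\cap B(x_0,h))>h^{d+2\sigma}$ have measure $\ll h^\sigma$. The Borel--Cantelli lemma along $h=2^{-k}$ gives \eqref{eq:typical}.

\begin{lemma}\label{lem:ball}
Let $x_0$ be typical, $Q\geq Q(x_0)$, $0<a_0<1$ and $\eta>0$. Put $\mathcal Z=\{a_0<\mathcal F_Q<1\}$. For all small $h$, each $x\in U_Q\cap B(x_0,h)$ is the centre of a ball $B\subset B(x_0,2h)$ with $\lambda(\mathcal Z\cap B)\geq|B|^{d+\eta}$.
\end{lemma}

\begin{proof}
Fix an integer $D\geq(d+1)/\sigma$ and levels $a_0<a<b<1$. Let $\eps>0$ be small in terms of $d,\sigma,\eta,E_5$. Since $U_Q$ is open, there is a largest $R\in(0,h^{1/2}]$ with $\lambda(U_Q\cap B(x,R))\geq R^{d+\eps}$. By \eqref{eq:typical}, $R^{d+\eps}\leq(2\max\{h,R\})^{d+\sigma}$, and so $R\leq h^{1+\sigma/(4d)}$. By maximality,
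\begin{equation}\label{eq:maximal}
\lambda(U_Q\cap B(x,\varrho))\ll R^{\eps/2}\varrho^d\qquad(R<\varrho\leq4R^{1/2}).
\end{equation}
If $\lambda(\mathcal Z\cap B(x,R))\geq\frac12R^{d+\eps}$, take $B=B(x,R)$. Otherwise put $Y=U((2R)^D)$, so that $\lambda(Y)\ll R^{d+1}$. Then $X=\{\mathcal F_Q\leq a_0\}\cap B(x,R)\setminus Y$ has measure at least $\frac13R^{d+\eps}$.

Let $z\in X$ and $2R\leq\varrho\leq(2R)^{1/2}$. In polar coordinates, the mean of $\lambda\{t\in[-\varrho,\varrho]:z+t\be\in U_Q\}$ over the directions $\|\be\|=1$ is
\[
\ll\int_{U_Q\cap B(z,\varrho)}\|y-z\|^{1-d}\,dy\ll\lambda(U_Q\cap B(z,\varrho))^{1/d}\ll R^{\eps/(2d)}\varrho ,
\]
by \eqref{eq:maximal}. Apply Markov's inequality for dyadic $\varrho$, and then Fubini's theorem. We obtain a direction $\be$ and a set $X'\subset X$ with $\lambda(X')\geq\frac12\lambda(X)$, such that this linear measure is at most $R^{\eps/(4d)}\varrho$ for all $z\in X'$ and all $\varrho$ in the above range. The lines parallel to $\be$ that meet $X'$ in linear measure at least $(2R)^{1+2\eps}$ form a family of transverse measure $\gg R^{d-1+\eps}$.

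On such a line choose $z\in X'$, and let $\gamma$ be the Taylor polynomial of $t\mapsto f(z+t\be)$ of degree $2D+2$. We use \S\ref{sec:poly} with $2R$ in place of $R$. For $|t|\leq(2R)^{1/2}$, replacing $f$ by $\gamma$ changes $F_v$ by $O(R)$ for each target $v$. So along the line
\[
X'\subset\{F<b\}\subset U_Q,\qquad Z\subset\mathcal Z\cup Y .
\]
Thus \eqref{eq:thin} holds with $\eps'=\eps/(4d)$. As $f(x_0)$ is not a rational point, \eqref{eq:lowq} holds for small $h$, with $\delta_0$ depending only on $x_0$ and $Q$. Apply Lemma~\ref{lem:line} with $2\eps$ in place of $\eps$, and integrate over the lines. For $B=B(x,3R^{1-2E_5\eps})$ we get
\[
\lambda((\mathcal Z\cup Y)\cap B)\gg R^{d+(2E_5+1)\eps}.
\]
For small $\eps$ the contribution of $Y$ is negligible, $B\subset B(x_0,2h)$, and $\lambda(\mathcal Z\cap B)\geq|B|^{d+\eta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We begin with ii). Suppose that $f^{-1}(\Ex(\psi))$ has zero $t$-dimensional Hausdorff measure for some $0<t<s$. Cover it by open balls $O_i$ with $\sum|O_i|^t<\infty$, whose union $O$ does not have full measure in $\Omega$. Let $\pi$ be the finite atomic measure with mass $|O_i|^t$ at the centre of each $O_i$.

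Call $x$ \emph{good} if it is typical, lies in no $\overline{O_i}$, lies in only finitely many $2O_i$, and satisfies $\pi(B(x,h))=o(h^d)$ as $h\to0$. Almost every point of $\Omega\setminus O$ is good, by the Borel--Cantelli lemma and the singularity of $\pi$. We claim:
\begin{equation}\label{eq:step}
\begin{gathered}
\text{if $x$ is good, $Q\geq Q(x)$ and $0<a_0<1$, then there are}\\
\text{good points $x'$ arbitrarily close to $x$ with $a_0<\mathcal F_Q(x')<1$.}
\end{gathered}
\end{equation}
For small $h$, any $O_i$ meeting $B(x,2h)$ has $x\notin2O_i$, so its centre lies in $B(x,4h)$. Hence $\cH^t_\infty(O\cap B(x,2h))=o(h^d)$. Let $Y$ be the set of points of $\mathcal Z\cap B(x,2h)$ that are good or lie in $O$. It has full measure in $\mathcal Z\cap B(x,2h)$. Each ball $B$ given by Lemma~\ref{lem:ball} with $\eta=s-t$ satisfies
\[
\cH^t_\infty(Y\cap B)\geq|B|^{t-d}\lambda(Y\cap B)\geq|B|^s .
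\]
By Lemma~\ref{lem:content} and \eqref{eq:content}, $\cH^t_\infty(Y)\gg\cH^s_\infty(U_Q\cap B(x,h))\gg h^d$. So $Y\not\subset O$ for small $h$, which proves \eqref{eq:step}.

Start with a good point $x_1$, a closed ball $B_1\subset\Omega$ centred at $x_1$, and $Q_1=Q(x_1)$. Given $x_k,B_k,Q_k$, use \eqref{eq:step} to choose a good point $x_{k+1}$ in the interior of $B_k$ with $\frac k{k+1}<\mathcal F_{Q_k}(x_{k+1})<1$. Take $Q_{k+1}>\max\{Q_k,Q(x_{k+1})\}$. Since $x_{k+1}\notin U_{Q_{k+1}}$, the inequalities
\[
\frac k{k+1}<\min_{Q_k\leq q<Q_{k+1},\ \bp\in\Z^n}\frac{\|qf(x)-\bp\|}{\psi(q)}<1
\]
hold at $x=x_{k+1}$. By continuity they hold on a closed ball $B_{k+1}\subset B_k$ centred there. A limit point $x$ of $(x_k)$ lies in every $B_k$, so $f(x)\in\Ex(\psi)$. But $x\notin O$, because $O$ is open and contains no $x_k$. This contradiction proves ii).

For i) take $O=\emptyset$, so that good means typical. Each $U_Q$ is dense, and \eqref{eq:step} follows directly from Lemma~\ref{lem:ball}. The same construction gives a point of $f^{-1}(\Ex(\psi))$ in any prescribed ball. \qed

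\end{document}
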